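\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Large time decay of magnetic heat kernels]
{Large time decay of two-dimensional magnetic heat kernels: an
elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Kova\v{r}\'{\i}k's theorem that the total
flux of a weak, radial, compactly supported magnetic field in the
plane determines the decay rate of the magnetic heat kernel. The proof
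uses Green's formula on a disc, one explicit subsolution and a
comparison with the free heat kernel in three dimensions. It needs no
Harnack inequality, no eigenfunction expansion in the radial variable
and no Bessel functions, and it treats zero and non-zero flux
together. The same tools also give the exact leading term.
\end{abstract}

\maketitle

\section{Introduction}

A magnetic field $B=\operatorname{rot} A$ in the plane gives rise to
the Schr\"odinger operator
\begin{equation} \label{ham}
H_B=(i\nabla+A)^2 \qquad \text{in } L^2(\R^2).
\end{equation}
When $B=0$, the heat kernel $e^{-tH_B}(x,y)$ decays like $t^{-1}$. The
magnetic Hardy inequality of Laptev and Weidl \cite{lw} indicates that
even a compactly supported field should improve this rate.
Kova\v{r}\'{\i}k \cite[Thm.~4.1]{k1} found the improvement for weak
radial fields. If $\alpha$ is the total flux and $h$ is a positive
radial solution of $H_B\,h=0$, then for large $t$ the heat kernel is
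comparable to
\begin{equation} \label{rates}
\frac{h(x)\,h(y)}{t^{1+|\alpha|}} \quad \text{if } \alpha\neq0,
\qquad\qquad
\frac{h(x)\,h(y)}{t\,(\log t)^2} \quad \text{if } \alpha=0.
\end{equation}

The proof in \cite{k1} takes the rates \eqref{rates} from two-sided
Gaussian bounds for the operator $-\Delta+|A|^2$, see
\cite[Thm.~10.10]{gr}. These bounds rest on the parabolic Harnack
inequality and its stability under a change of measure, \cite{gs}. The
non-radial parts of this operator and of $H_B$ are then estimated by
series of Bessel functions, derived from the
Weyl--Titchmarsh--Kodaira theorem. The first step can now be replaced
by a result of Ishige and Mukai \cite[Cor.~1.1]{im}, who found the
exact asymptotic for radial potentials of inverse square type. Their
argument uses self-similar variables and the Gaussian upper bound of
\cite{iko}, and handles the logarithmic case separately. For fields
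without symmetry there are decay estimates in weighted $L^2$ spaces,
\cite{kr,ck}, and threshold expansions of the resolvent, \cite{k2}.

The aim of this paper is to prove \eqref{rates} by calculus and basic
operator theory; see Theorem \ref{main}. We regard
$K_t^x=e^{-tH_B}(\cdot,x)$ as a vector in $L^2(\R^2)$. The main point
is the inequality
$$
|u(x)-u(0)\,h(x)|\,\leq\,|x|\,\|H_B\,u\|_{L^2},
\qquad u \text{ radial},\quad h(0)=1,
$$
proved in Lemma \ref{key}. It shows that the radial part of $K_t^x$
equals $h(x)K_t^0+O(t^{-1})$, and it also gives the correct upper
bound on $\|K_t^0\|$. The matching lower bound comes from the
subsolution $t^{-3/2}h(x)e^{-|x|^2/4t}$, see Lemma \ref{origin}. In
Lemma \ref{nonradial} we dominate all the remaining partial waves at
once by the free heat kernel of $\R^3$. This completes the proof. The
method does not give Gaussian bounds uniform in $x$ and $y$, but the
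theorem does not require them. Section \ref{sect-limit} is a
supplement, in which we compute the exact leading term.

\begin{remark}
Several ideas are borrowed. The function $h$, the separation of the
radial part, and the comparison of partial waves by Trotter's formula
come from \cite{k1}. Division by $h$ is the classical ground state
transformation. The closest relative of Lemma \ref{key} known to us is
\cite[Prop.~3.1]{im}, where the radial equation for $u/h$ is
integrated from the origin and combined with pointwise bounds on time
derivatives. Here an $L^2$ bound suffices, and the spectral theorem
supplies it. The use of a model heat kernel as a subsolution is
familiar from the work of Cheeger and Yau \cite{cy}.
\end{remark}

\section{Preliminaries}

\noindent We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the
norm and the scalar product of $L^2(\R^2)$, the latter being linear in
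the second entry, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm.
Radial functions are identified with functions of $r=|x|$, and
$f\sim g$ means that $f/g\to1$ at infinity. The following hypothesis
is in force throughout.

\begin{assumption} \label{ass}
The field is $B(|x|)$, where $B:[0,\infty)\to\R$ is continuous,
supported in $[0,R]$ and not identically zero. The flux function
$b(r)=\int_0^r B(s)\,s\,ds$ satisfies $|b(r)|<1/2$ for all $r$.
\end{assumption}

\noindent The total flux is $\alpha=b(R)$, and we put
$\nu=|\alpha|<1/2$. As in \cite{k1} we use the gauge
$A=r^{-1}b(r)(-\sin\theta,\cos\theta)$. Since $A$ is bounded and
divergence free,
$$
H:=H_B=-\Delta+2i\,\frac{b(r)}{r^2}\,\pd_\theta+\frac{b(r)^2}{r^2}
$$
is self-adjoint and non-negative on $W^{2,2}(\R^2)$. By the spectral
theorem,
\begin{equation} \label{spectral}
\|e^{-tH}f\|\leq\|f\|, \qquad \|He^{-tH}f\|\leq t^{-1}\|f\|.
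\end{equation}
The space $W^{2,2}(\R^2)$ embeds into the bounded
$\frac12$-H\"older continuous functions. Hence there are vectors
$K_t^x\in L^2(\R^2)$, bounded and continuous in $x$, such that
$(e^{-tH}f)(x)=\langle K_t^x,f\rangle$. By the semigroup property the
heat kernel is
\begin{equation} \label{gram}
e^{-2tH}(x,y)=\langle K_t^x,K_t^y\rangle .
\end{equation}

Let $P$ be the orthogonal projection onto radial functions and let
$P^\perp=1-P$. Since $H$ commutes with rotations, $K_t^0$ is radial
and $\|P^\perp K_t^x\|$ depends only on $t$ and $|x|$. On radial
functions $H$ acts as $-\Delta+b^2/r^2$, so $e^{-tH}$ preserves the
positivity of radial functions. This fact and the monotonicity of heat
kernels with respect to the potential are standard consequences of
Trotter's formula, recalled in Appendix \ref{app}.

Finally, let $h\in C^2(\R^2)$ be a positive radial solution of $Hh=0$,
normalized by $h(0)=1$. Thus
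\begin{equation} \label{ode}
(r\,h')'=r^{-1}\,b^2\,h .
\end{equation}
Such a solution exists: since $b(s)=O(s^2)$, it is obtained by
iterating the Volterra equation
$h(r)=1+\int_0^r\log(r/s)\,b(s)^2h(s)\,s^{-1}ds$. We set
$$
w(r)=\frac{r\,h'(r)}{h(r)}\,, \qquad N(t)=\sqrt t\;h(\sqrt t\,).
$$

\section{Radial and non-radial parts of the heat kernel}

We begin with the properties of $h$ that will be needed.

\begin{lemma} \label{ground}
We have $0\leq w<1/2$. In particular, $h$ is non-decreasing and
\begin{equation} \label{growth}
h(sr)^2\leq(1+r)\,h(s)^2 \qquad \forall\, r,s>0 .
\end{equation}
Moreover, there is $a>0$ such that $h(r)\sim a\,r^{\nu}$ if
$\alpha\neq0$, and $h(r)\sim a\log r$ if $\alpha=0$.
\end{lemma}

\begin{proof}
By \eqref{ode} the function $rh'$ is non-decreasing. It vanishes at
zero, so $w\geq0$. We also have $w(0)=0$ and $rw'=b^2-w^2$. At a first
point where $w=1/2$ this would give $w'<0$, which is impossible. Hence
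$w<1/2$. So $h$ is non-decreasing and $h(r)/\sqrt r$ is decreasing,
which gives \eqref{growth}.

For $r>R$ equation \eqref{ode} gives $h=a\,r^\nu+a'\,r^{-\nu}$ if
$\nu>0$, and $h=a\log r+a'$ if $\nu=0$. As $b\not\equiv0$, the
function $rh'$ eventually exceeds a positive constant. Thus
$h\to\infty$, and so $a>0$.
\end{proof}

\noindent The next lemma reduces the radial part of $K_t^x$ to the
single vector $K_t^0$.

\begin{lemma} \label{key}
Every radial $u\in W^{2,2}(\R^2)$ satisfies
\begin{equation} \label{key-eq}
|u(x)-u(0)\,h(x)|\leq|x|\,\|Hu\| \qquad \forall\, x\in\R^2.
\end{equation}
Consequently, for all $x\in\R^2$ and $t>0$,
\begin{equation} \label{key-dual}
\|PK_t^x-h(x)K_t^0\|\leq|x|\,t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $u$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$,
and that $h\,Hu=u\,\Delta h-h\,\Delta u$. Green's formula, the
Cauchy--Schwarz inequality and the monotonicity of $h$ give
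$$
2\pi r\,h(r)^2\,\Big|\Big(\frac uh\Big)'(r)\Big|
=\Big|\int_{|x|<r}h\,Hu\,dx\Big|\leq\sqrt\pi\,r\,h(r)\,\|Hu\| .
$$
Since $w<1/2$, it follows that
$$
\Big|\Big(\frac uh\Big)'\Big|\leq\frac{\|Hu\|}{2h}
\leq\frac{1-w}{h}\,\|Hu\|=\Big(\frac rh\Big)'\,\|Hu\| .
$$
We integrate from $0$ to $|x|$ and multiply by $h(x)$ to obtain
\eqref{key-eq}. For $u=e^{-tH}Pf$ with $f\in L^2(\R^2)$, inequalities
\eqref{key-eq} and \eqref{spectral} say that
$|\langle PK_t^x-h(x)K_t^0,f\rangle|\leq|x|\,t^{-1}\|f\|$. This is
\eqref{key-dual}.
\end{proof}

\begin{lemma} \label{origin}
For all $t>0$ we have $\ \frac1{12}\leq N(t)\,\|K_t^0\|\leq3$.
\end{lemma}

\begin{proof}
Let $u=e^{-tH}f$ with $f$ radial and $\|f\|=1$. The annulus
$\sqrt t\leq|x|\leq2\sqrt t$ has area larger than $t$, and
$\|u\|\leq1$. So the annulus contains a point $x$ with
$|u(x)|\leq t^{-1/2}$. By \eqref{key-eq} and \eqref{spectral},
$$
|\langle K_t^0,f\rangle|\;h(\sqrt t\,)\leq|u(0)|\,h(x)
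\leq|u(x)|+|x|\,t^{-1}\leq3\,t^{-1/2}.
$$
Since $K_t^0$ is radial, this proves the upper bound.

For the lower bound let $g_s=h\,e^{-r^2/4s}$. As $h$ and its first two
derivatives are polynomially bounded, $s\mapsto g_s$ is a $C^1$ curve
in $W^{2,2}(\R^2)$ for $s>0$. Using $Hh=0$ we find
$$
(\pd_s+H)\,g_s=s^{-1}(1+w)\,g_s .
$$
Hence for any $\gamma\in\R$, integrating the derivative of
$\tau\mapsto\tau^{-1-\gamma}e^{-(s+t-\tau)H}g_\tau$, we get
\begin{equation} \label{duhamel}
\frac{g_{s+t}}{(s+t)^{1+\gamma}}-\frac{e^{-tH}g_s}{s^{1+\gamma}}
=\int_s^{s+t}e^{-(s+t-\tau)H}\big[(w-\gamma)\,g_\tau\big]\,
\frac{d\tau}{\tau^{2+\gamma}}\,.
\end{equation}
Take $\gamma=1/2$ and $s=t$. The function in square brackets is then
radial and negative, so $2^{-3/2}g_{2t}\leq e^{-tH}g_t$. Both sides
are continuous, and at the origin we obtain
$$
2^{-3/2}\leq\langle K_t^0,g_t\rangle\leq\|K_t^0\|\,\|g_t\| .
$$
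By \eqref{growth},
$\|g_t\|^2\leq N(t)^2\int_{\R^2}(1+|z|)\,e^{-|z|^2/2}\,dz
\leq16\,N(t)^2$, and the lower bound follows.
\end{proof}

\noindent It remains to show that the non-radial part decays at least
as fast as the free heat kernel in $\R^3$.

\begin{lemma} \label{nonradial}
For all $x\in\R^2$ and $t>0$ we have
$\ \|P^\perp K_t^x\|^2\leq|x|\,t^{-3/2}$.
\end{lemma}

\begin{proof}
On functions $r^{-1/2}f(r)\,e^{im\theta}$ with $m\neq0$, the operator
$H$ acts as the operator $T_m$ below. On functions
$r^{-1}f(r)\,Y_\ell$, where $Y_\ell$ is a spherical harmonic of degree
$\ell\geq0$, the operator $-\Delta_{\R^3}$ acts as $L_\ell$; see
\cite[Appendix to X.1]{rs}. Here
$$
T_m=-\frac{d^2}{dr^2}+\frac{(m-b)^2-\frac14}{r^2}\,,\qquad
L_\ell=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}
\qquad\text{in } L^2((0,\infty),dr).
$$
Both are the Friedrichs extensions from $C_0^\infty(0,\infty)$,
because $C_0^\infty(\R^d\setminus\{0\})$ is dense in $W^{1,2}(\R^d)$
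for $d=2,3$. With $\ell=|m|-1$, the hypothesis $|b|<1/2$ gives
$$
(m-b)^2-\tfrac14\ \geq\ \big(|m|-\tfrac12\big)^2-\tfrac14
\ =\ \ell(\ell+1)\ \geq\ 0 .
$$
By Hardy's inequality both operators thus have the form domain
$W_0^{1,2}(0,\infty)$. By \eqref{monotone} the kernel of $e^{-tT_m}$
lies between zero and the kernel of $e^{-tL_{|m|-1}}$.

Let $\chi$ be the indicator function of $\{r\in I\}$, where
$I\subset(0,\infty)$ is a bounded interval. Each $\ell\geq0$ arises
from two values of $m$, and each $L_\ell$ occurs at least once in the
decomposition of $-\Delta_{\R^3}$. Therefore
\begin{align*}
\int_{|x|\in I}\|P^\perp K_t^x\|^2\,dx
&=\|\chi\,e^{-tH}P^\perp\|_{\HS}^2
=\sum_{m\neq0}\|\chi\,e^{-tT_m}\|_{\HS}^2
\leq2\sum_{\ell\geq0}\|\chi\,e^{-tL_\ell}\|_{\HS}^2\\
&\leq2\,\|\chi\,e^{t\Delta_{\R^3}}\|_{\HS}^2
=2\,(8\pi t)^{-3/2}\int_I4\pi r^2\,dr .
\end{align*}
The integrand on the left is radial and continuous, and $I$ is
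arbitrary. Hence
$\|P^\perp K_t^x\|^2\leq4|x|\,(8\pi t)^{-3/2}\leq|x|\,t^{-3/2}$.
\end{proof}

\section{Large time behavior of $e^{-tH_B}(x,y)$}

We can now state and prove the main theorem of \cite{k1}.

\begin{theorem}[Kova\v{r}\'{\i}k] \label{main}
Suppose that Assumption \ref{ass} holds, and let $h\in C^2(\R^2)$ be
any positive radial solution of $H_B\,h=0$. Put
$$
F_t(x,y)=\omega(t)\,\frac{e^{-tH_B}(x,y)}{h(x)\,h(y)}\,,\qquad
\omega(t)=\begin{cases}
t^{1+|\alpha|} & \text{if } \alpha\neq0,\\
t\,(\log t)^2 & \text{if } \alpha=0.
\end{cases}
$$
There are constants $0<c\leq C<\infty$ such that for all $x,y\in\R^2$
we have $\lim_{t\to\infty}\operatorname{Im}F_t(x,y)=0$ and
\begin{equation} \label{main-eq}
c\,\leq\,\liminf_{t\to\infty}\,\operatorname{Re}F_t(x,y)\,\leq\,
\limsup_{t\to\infty}\,\operatorname{Re}F_t(x,y)\,\leq\,C .
\end{equation}
\end{theorem}

\begin{remark}
Two points are implicit in \cite[Thm.~4.1]{k1}. The kernel is complex
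in general, which is why we separate its real and imaginary parts;
\eqref{main-eq} then also holds for $|F_t|$. The field $B\equiv0$ has
to be excluded, as it is in \cite[Lemma~3.1]{k1}, because the free
kernel has no logarithmic factor.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $h(0)=1$. By Lemma \ref{ground},
\begin{equation} \label{kappa}
N(t)^2\sim\kappa\,\omega(2t),\qquad
\kappa=2^{-1-\nu}a^2\ \text{ if }\alpha\neq0,\qquad
\kappa=a^2/8\ \text{ if }\alpha=0 .
\end{equation}
In particular $N(t)=o(t^{3/4})$, since $\nu<1/2$. Lemmas \ref{key} and
\ref{nonradial} thus give, for fixed $x$ and $t\to\infty$,
$$
N(t)\,\|K_t^x-h(x)K_t^0\|\leq
N(t)\big(|x|\,t^{-1}+|x|^{1/2}\,t^{-3/4}\big)\to0 .
$$
As $N(t)\|K_t^0\|$ is bounded by Lemma \ref{origin}, we deduce from
\eqref{gram} and \eqref{kappa} that
\begin{equation} \label{reduction}
F_{2t}(x,y)=\kappa^{-1}N(t)^2\,\|K_t^0\|^2+o(1).
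\end{equation}
The first term on the right is real. By Lemma \ref{origin} it lies
between $c=1/(144\,\kappa)$ and $C=9/\kappa$.
\end{proof}

\section{Existence of the limit}
\label{sect-limit}

In \cite[Sect.~6]{k1} it is asked whether
$t^{1+|\alpha|}e^{-tH_B}(x,y)$ has a limit, and the limit is computed
for the Aharonov--Bohm field. Under Assumption \ref{ass} an answer
follows by combining \cite[Cor.~1.1]{im} with the reduction made in
\cite{k1}. We show that it also follows directly from \eqref{key-dual}
and \eqref{duhamel}.

\begin{proposition} \label{limit}
Let Assumption \ref{ass} hold and let $h$ and $a$ be as in Lemma
\ref{ground}. Then for all $x,y\in\R^2$
$$
\lim_{t\to\infty}F_t(x,y)=
\begin{cases}
\big(4^{1+|\alpha|}\,\pi\,\Gamma(1+|\alpha|)\,a^2\big)^{-1}
& \text{if } \alpha\neq0,\\[2pt]
(\pi a^2)^{-1} & \text{if } \alpha=0.
\end{cases}
$$
\end{proposition}

\begin{proof}
Put $\mu=\pi\,\Gamma(1+\nu)$ and $M(s)=\int_{\R^2}h\,g_s\,dx$. The
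explicit form of $h$ on $(R,\infty)$ shows that $w(s)\to\nu$ and
$h(sr)/h(s)\to r^\nu$ as $s\to\infty$, for each $r>0$. We substitute
$x=\sqrt s\,z$ and use \eqref{growth} and dominated convergence. This
gives $\int_{\R^2}|x|\,g_s\,dx\leq C_0\,s\,N(s)$ with an absolute
constant $C_0$, and
$$
\|g_s\|^2\sim2^{1+\nu}\mu\,N(s)^2,\qquad
M(s)\sim4^{1+\nu}\mu\,N(s)^2,\qquad
\|(w-\nu)\,g_s\|=o(N(s)).
$$
It also follows that $N(\lambda t)\sim\lambda^{(1+\nu)/2}N(t)$ for
every $\lambda>0$.

Fix $\eps>0$ and let $s=\eps t$. We multiply \eqref{key-dual} by
$g_s(x)$ and integrate in $x$. Since
$\int g_s(x)\,PK_t^x\,dx=e^{-tH}g_s$, we obtain
$$
\|e^{-tH}g_s-M(s)K_t^0\|\leq C_0\,\eps\,N(s).
$$
On the other hand, \eqref{duhamel} with $\gamma=\nu$ yields, as
$t\to\infty$,
$$
\Big\|e^{-tH}g_s-\Big(\frac{\eps}{1+\eps}\Big)^{1+\nu}g_{s+t}\Big\|
\leq\sup_{s\leq\tau\leq s+t}\|(w-\nu)\,g_\tau\|=o(N(t)).
$$
Now compare the norms of these two approximations of $e^{-tH}g_s$ and
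divide by $\eps^{1+\nu}N(t)$. We find that every accumulation point
$L$ of $N(t)\|K_t^0\|$ as $t\to\infty$ satisfies
$$
\Big|\,4^{1+\nu}\mu\,L-
\sqrt\mu\,\Big(\frac{2}{1+\eps}\Big)^{\frac{1+\nu}2}\Big|
\leq C_0\,\eps^{\frac{1-\nu}2}.
$$
Letting $\eps\to0$ we get $L^2=(8^{1+\nu}\mu)^{-1}$. The claim now
follows from \eqref{kappa} and \eqref{reduction}.
\end{proof}

\appendix

\section{}
\label{app}

\noindent We state the product formula in the version proved in
\cite{ka}.

\begin{theorem}[\bf Trotter, Kato]
Let $T$ and $V$ be non-negative self-adjoint operators whose form
domains have a dense intersection, and let $T+V$ be their form sum.
Then for each $t>0$ the operators $(e^{-tT/n}e^{-tV/n})^n$ converge
strongly to $e^{-t(T+V)}$ as $n\to\infty$.
\end{theorem}

\noindent Let $T$ be $-\Delta$ in $\R^2$, or $-d^2/dr^2$ on
$(0,\infty)$ with the Dirichlet condition. In both cases $e^{-tT}$ has
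a positive kernel. If $0\leq V_1\leq V_2$ are locally bounded
functions, then comparing the products factor by factor gives
\begin{equation} \label{monotone}
0\leq e^{-t(T+V_2)}f\leq e^{-t(T+V_1)}f
\qquad \text{for all non-negative } f\in L^2 .
\end{equation}
The integral kernels are therefore ordered in the same way almost
everywhere.

\end{document}
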